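\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Limit sets and universal forests]{Limit sets and universal forests for critical Galton-Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 60F17, 37B20}
\keywords{Galton-Watson processes, CSBPs, L\'evy forests, universal laws, chain transitivity}

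\begin{abstract}
Iyer, Leger and Pego constructed a critical Galton-Watson process that has every critical and subcritical continuous-state branching process (CSBP) as a subsequential scaling limit. We determine all sets that occur as the set of scaling limits of one Galton-Watson process. They are exactly the chain transitive sets of the scaling flow on branching mechanisms. We also solve this problem when the limit records the extinction time, which decides whether the genealogical forests converge.

In particular, one offspring law can have every L\'evy forest as a scaling limit. Such laws exist for prescribed population scales $b_k$ and time scales $c_k$ if and only if $\log b_k\ll c_k\ll b_k$ along a subsequence, and they are then generic. With suitable scales they can satisfy any given subquadratic moment condition.

The classification rests on a conjugacy between the scaling flow and the shift on $1$-Lipschitz functions, which is proved in an appendix.
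\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

In 1940 Doeblin \cite{Doe40} found a probability law whose normalized convolution powers accumulate at every infinitely divisible law (see \cite[XVII.9]{Fel71}). For branching, the place of the infinitely divisible laws is taken by the CSBPs. By the work of Lamperti \cite{Lam67} and Grimvall \cite{Gri74}, these are the scaling limits of sequences of Galton-Watson processes.

Menon and Pego \cite{MP08} studied Doeblin's phenomenon dynamically for Smoluchowski's coagulation equations. They introduced scaling $\omega$-limit sets and constructed periodic and dense orbits. Iyer, Leger and Pego \cite{ILP18} then proved that there are a critical Galton-Watson process, and a critical CSBP, whose subsequential scaling limits include all (sub)critical CSBPs.

The set of limits of one process can thus be everything. It can also be a single stable mechanism. Our first aim is to decide what else it can be.

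Our second aim concerns family trees. Convergence of population sizes does not imply convergence of the genealogies to the L\'evy forests of Le Gall and Le Jan \cite{LGLJ98}. Duquesne and Le Gall \cite{DLG02} showed that the missing condition is one on extinction times. They verified it for a fixed offspring law in a stable domain of attraction \cite[Theorem~2.3.2]{DLG02}. It is not addressed in \cite{ILP18}, and we will see that a law which is universal in the sense of that paper need not have any L\'evy forest as a limit.

\subsection*{Summary of results.}
Throughout, $\pi\neq\delta_1$ is an offspring law, and $X_n(j)$ is its Galton-Watson process started from $j$ ancestors. Given $b_k,c_k\to\infty$, put
\[
Y^{(k)}_t(x)=b_k^{-1}X_{\lfloor c_kt\rfloor}(\lfloor b_kx\rfloor),\qquad
\zeta_k=\min\{n: X_n(\lfloor b_k\rfloor)=0\}.
\]
Let $\B$ be the set of nonzero (sub)critical branching mechanisms, with the topology of pointwise convergence. We write $Y^{(k)}\to\Psi$ if the finite-dimensional distributions of $Y^{(k)}$ converge to those of the CSBP with mechanism $\Psi$. Only critical laws have CSBPs as limits, and no supercritical CSBP is a limit (Proposition~\ref{p:crit}).

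Multiplying $c_k$ by a constant multiplies $\Psi$ by that constant. We therefore normalize, and define
\begin{gather*}
\M=\{\Psi\in\B:\Psi(1)=1\},\\
\omega(\pi)=\{\Psi\in\M: Y^{(k)}\to\Psi\text{ for some }b_k,c_k\to\infty\}.
\end{gather*}
The space $\M$ is compact and metrizable. A change in the unit of population acts on it by the \emph{scaling flow}
\[
S_y\Psi(q)=\Psi(e^{-y}q)/\Psi(e^{-y}),\qquad y\in\R.
\]

\begin{definition}
A set $K$ is \emph{chain transitive} for a flow $S$ on a metric space if it is nonempty, compact and invariant, and has the following property. For all $z,z'\in K$ and $\delta>0$ there are points $z=z_0,z_1,\dots,z_m=z'$ \emph{in $K$}, with $m\ge1$, and times $t_i\ge1$ such that $d(S_{t_i}z_i,z_{i+1})\le\delta$ for $0\le i<m$.
\end{definition}

\begin{theorem}\label{t:pop}
A set $K\subset\M$ equals $\omega(\pi)$ for some critical offspring law $\pi$ if and only if it is chain transitive. The same sets occur as the sets of scaling limits of nonconstant critical CSBPs.
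\end{theorem}

The universal processes of \cite{ILP18} correspond to $K=\M$.

To include genealogies, let $\Gamma(\Psi)=\int_1^\infty dq/\Psi(q)$. Let $\zeta$ be the time at which the CSBP started from $1$ hits $0$. It is almost surely finite if $\Gamma(\Psi)<\infty$, and almost surely infinite otherwise \cite{Gre74}. Put
\[
\hM=\{(\Psi,T):\Psi\in\M,\ \Gamma(\Psi)\le T\le\infty\}.
\]
The \emph{delay} of $(\Psi,T)$ is $\tau=T-\Gamma(\Psi)$, with $\tau=\infty$ if $\Gamma(\Psi)=\infty$. Let $\hat\omega(\pi)$ be the set of $(\Psi,T)\in\hM$ such that, for some $b_k,c_k\to\infty$,
\[
Y^{(k)}\to\Psi\qquad\text{and}\qquad \zeta_k/c_k\to\zeta+\tau\ \text{ in law on }[0,\infty].
\]
We will see that $\zeta_k/c_k$ has no other kind of limit, and that the forests converge to the $\Psi$-L\'evy forest exactly when $\tau=0$. The scaling flow extends to the compact space $\hM$ by
\[
\hat S_y(\Psi,T)=\Big(S_y\Psi,\ e^y\Psi(e^{-y})\Big(T+\int_{e^{-y}}^1\frac{dq}{\Psi(q)}\Big)\Big).
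\]
Write $\ell(q)=q$ for the linear mechanism. The only point of $\hM$ above $\ell$ is $\hat\ell=(\ell,\infty)$.

\begin{theorem}\label{t:gen}
A set $\hat K\subset\hM$ equals $\hat\omega(\pi)$ for some critical offspring law $\pi$ if and only if it is chain transitive and either $\hat\ell\in\hat K$, or every point of $\hat K$ has delay zero.
\end{theorem}

Call $\pi$ \emph{universal} along $(b_k,c_k)$ if every $\Psi\in\B$ is the limit of $Y^{(k)}$ along a subsequence. Call it \emph{forest-universal} along $(b_k,c_k)$ if, for every $\Psi\in\B$ with $\Gamma(\Psi)<\infty$, the forests converge to the $\Psi$-L\'evy forest along a subsequence. A forest-universal law is universal, and has $\hat\omega(\pi)=\hM$ (see Section~\ref{s:univ}).

\begin{theorem}\label{t:univ}
Let $b_k,c_k\to\infty$.
\begin{enumerate}
\item[(i)] There is a universal law along $(b_k,c_k)$ if and only if $\liminf_k c_k/b_k=0$.
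\item[(ii)] There is a forest-universal law along $(b_k,c_k)$ if and only if
\[
\liminf_{k\to\infty}\Big(\frac{c_k}{b_k}+\frac{\log b_k}{c_k}\Big)=0.
\]
\end{enumerate}
In either case the laws in question, when they exist, form a dense $G_\delta$ in the set of critical laws with the weak topology. Moreover:
\begin{enumerate}
\item[(iii)] Every universal law has infinite variance. For every $\phi\ge0$ with $\phi(j)=o(j^2)$, some law with $\sum_j\phi(j)\pi(j)<\infty$ is forest-universal along suitable scales.
\end{enumerate}
\end{theorem}

\subsubsection*{Scaling dynamics.}
Part~\ref{p:one} expresses $\hat\omega(\pi)$ as the $\omega$-limit set of an orbit, and proves a shadowing property of the scaling flow. The main tool is a conjugacy of $(\M,S)$ with the shift on $1$-Lipschitz functions, proved in Appendix~\ref{s:app}. It starts from the ratio of a truncated moment to a tail, a familiar quantity in the theory of partial attraction (see \cite{JO80}). The graph of this ratio is then rotated as in Minty's parametrization of monotone sets \cite{Min62}.

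\subsubsection*{Classification.}
Part~\ref{p:two} proves Theorems~\ref{t:pop} and~\ref{t:gen}. That $\omega$-limit sets are chain transitive is classical \cite{Con78}. Bowen \cite{Bow75} and Franke and Selgrade \cite{FS76} proved the abstract converse, in which one may choose the surrounding system. Azarin and Giner obtained a concrete converse for limit sets of subharmonic functions by gluing pseudo-orbits (see \cite[Chapter~4]{Aza09}), and Theorem~\ref{t:pop} follows the same plan.

Theorem~\ref{t:gen} needs a further construction, because shadowing fails in $\hM$. For example, the fixed point $(q^2,\infty)$ is chain transitive but is not a limit set. As an application we identify, up to conjugacy, all flows that occur on the limit set of a Galton-Watson process (Corollary~\ref{c:flows}).

\subsubsection*{Universal forests.}
Part~\ref{p:three} proves Theorem~\ref{t:univ}. We put the tail-packing idea of \cite{Doe40,MP08,ILP18} into Baire category form, and add families of intermediate size to control the extinction time. Trees conditioned on their exact size are not considered in this paper.

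\part{Scaling dynamics of branching mechanisms.}\label{p:one}

\section{Mechanisms, concave functions and monotone functions.}

Each $\Psi\in\B$ has a unique representation
\[
\Psi(q)=\tfrac12\alpha_0q^2+\alpha_\infty q+\int_{(0,\infty)}\frac{e^{-qv}-1+qv}{v}\,\mu(dv).
\]
Here $(\alpha_0,\alpha_\infty,\mu)$ is a nonzero \emph{L\'evy triple}: $\alpha_0,\alpha_\infty\ge0$ and $\int(v\wedge1)\,\mu(dv)<\infty$. We call
\[
U(x)=\alpha_0+\alpha_\infty x+\int (x\wedge v)\,\mu(dv)
\]
the \emph{profile} of $\Psi$. Profiles are exactly the positive concave functions on $(0,\infty)$. The triple is recovered as $(U(0+),U'(\infty),-U'')$. In particular, $\Psi$ is critical if and only if $U(x)/x\to0$ as $x\to\infty$. We have
\begin{equation}\label{e:kernel}
\Psi(q)=q^2\int_0^\infty U(x/q)J(x)\,dx,\qquad J(x)=\int_0^1s^2e^{-sx}\,ds,
\end{equation}
as one checks on the functions $1$, $x$ and $x\wedge v$. Hence $bc\Psi(q/b)$ has profile $(c/b)U(bx)$. Also $\Psi(q)/q$ is nondecreasing and $\Psi(q)/q^2$ is nonincreasing.

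\begin{lemma}\label{l:prof}
\begin{enumerate}
\item[(i)] We have $\frac13q^2U(1/q)\le\Psi(q)\le2q^2U(1/q)$.
\item[(ii)] For every $\eps>0$ there are $\delta,R>0$ such that, for all $q>0$ and all profiles $U,\tilde U$,
\[
|\log(\tilde U/U)|\le\delta\ \text{ on }[1/(Rq),R/q]\quad\Longrightarrow\quad|\log(\tilde\Psi(q)/\Psi(q))|\le\eps.
\]
\item[(iii)] Convergence in $\B$ is equivalent to pointwise convergence of profiles, and $\M$ is compact and metrizable.
\end{enumerate}
\end{lemma}

\begin{proof}
Concavity gives $(1\wedge x)U(1/q)\le U(x/q)\le(1\vee x)U(1/q)$. Since $\int(1\wedge x)J=e^{-1}$ and $\int(1\vee x)J=\frac32-e^{-1}$, (i) follows.

The same bounds show that the set $x\notin[1/R,R]$ contributes a fraction of the integral \eqref{e:kernel} which tends to $0$ as $R\to\infty$, uniformly in $U$ and $q$. This gives (ii).

The map $U\mapsto\Psi$ is injective, and it is continuous by dominated convergence. The profiles with $U(1)$ in a compact subset of $(0,\infty)$ form a compact metrizable set. Together with (i) this gives (iii).
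\end{proof}

Let $\mathcal R$ be the set of nondecreasing right-continuous functions $r\colon(0,\infty)\to[0,\infty]$, with convergence at the continuity points of the limit. It is compact by Helly's theorem. To a mechanism we associate
\begin{equation}\label{e:r}
r(x)=\frac{U(x)}{U'(x+)}-x=\frac{\alpha_0+\int_{(0,x]}v\,\mu(dv)}{\alpha_\infty+\mu((x,\infty))}.
\end{equation}

\begin{lemma}\label{l:r}
The map $\Psi\mapsto r$ is a homeomorphism from $\M$ onto $\mathcal R$, whose inverse is determined by
\begin{equation}\label{e:Ur}
U(x)=U(1)\exp\int_1^x\frac{dv}{v+r(v)}.
\end{equation}
It sends $S_y\Psi$ to $e^{-y}r(e^y\,\cdot)$, and $\ell$ to $0$.
\end{lemma}

\begin{proof}
The second expression in \eqref{e:r} shows that $r\in\mathcal R$, and the first gives \eqref{e:Ur}. Conversely, let $r\in\mathcal R$ and define $U$ by \eqref{e:Ur}. If $x<x'$ and $r(x)<\infty$, then
\[
\frac{U(x')}{U(x)}\le\frac{x'+r(x)}{x+r(x)}\le\frac{x'+r(x')}{x+r(x)}.
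\]
So $U'=U/(x+r)$ is nonincreasing and $U$ is a profile. The resulting bijection $\mathcal R\to\M$ is continuous by dominated convergence, and hence is a homeomorphism. The last assertions follow from \eqref{e:r}.
\end{proof}

\section{The scaling flow.}

\subsection{Limit sets of orbits.}
For $\Psi\in\B$ define $S_y\Psi\in\M$ as before, and put $F_\Psi(y)=e^{-y}/\Psi(e^{-y})$. For $\Psi\in\M$ put $A(\Psi)=\Psi'(1)-1$. By convexity, $A$ is continuous and vanishes only at $\ell$. It takes values in $[0,1]$, and
\[
(\log F_\Psi)'(y)=A(S_y\Psi).
\]
If $\Psi$ is critical then $F_\Psi(y)\to\infty$ as $y\to\infty$. Otherwise $S_y\Psi\to\ell$.

For $\Psi\in\M$ we have $\Gamma(\Psi)=\int_{-\infty}^0F_\Psi\ge1$ and $F_{S_y\Psi}=F_\Psi(y+\cdot)/F_\Psi(y)$. Moreover
\begin{equation}\label{e:hatS}
\hat S_y(\Psi,T)=\Big(S_y\Psi,\ \frac{T+\int_0^yF_\Psi}{F_\Psi(y)}\Big).
\end{equation}
It follows that $\hat S$ is a continuous flow on $\hM$, and that $\hat S_y$ divides the delay by $F_\Psi(y)$. The space $\hM$ is closed in $\M\times[1,\infty]$ by Fatou's lemma. When finite, the second coordinate in \eqref{e:hatS} solves
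\begin{equation}\label{e:ode}
T'(y)=1-A(S_y\Psi)\,T(y).
\end{equation}

For $\Psi_\star\in\B$, let $\omega(\Psi_\star)$ be the set of limit points of $S_y\Psi_\star$ as $y\to\infty$. If $\Psi_\star$ is critical, write $F=F_{\Psi_\star}$ and let $\hat\omega(\Psi_\star)$ be the set of limit points of
\begin{equation}\label{e:z}
z(y)=\Big(S_y\Psi_\star,\ \frac1{F(y)}\int_0^yF\Big).
\end{equation}
It projects onto $\omega(\Psi_\star)$.

\begin{lemma}\label{l:omega}
Let $\Psi_\star$ be critical with profile $U$.
\begin{enumerate}
\item[(i)] The set $\hat\omega(\Psi_\star)$ does not change if $U$ is replaced by a profile $\tilde U$ such that $\tilde U/U$ has a positive finite limit at infinity.
\item[(ii)] It is a chain transitive subset of $\hM$.
\item[(iii)] If it does not contain $\hat\ell$, all its points have delay zero.
\end{enumerate}
\end{lemma}

Part (i) is an analogue of the tail comparison in \cite[Theorem~2.9]{MP08}.

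\begin{proof}
(i) By Lemma~\ref{l:prof}(ii), $\tilde F/F$ has a positive finite limit. Since $\int_0^\infty F=\infty$, the two paths \eqref{e:z} are asymptotic.

(ii) Replace $U$ by $U+1$ if it is unbounded, and by $1$ otherwise, and then normalize. By (i) we may thus assume that $\Psi_\star\in\M$ and $\Gamma(\Psi_\star)<\infty$. Since $F\to\infty$, the path $z(y)$ is asymptotic to the orbit $\hat S_y(\Psi_\star,\Gamma(\Psi_\star))$. So $\hat\omega(\Psi_\star)$ is the $\omega$-limit set of an orbit in a compact space, and such sets are chain transitive \cite{Con78}. (To get a chain, follow a late piece of the orbit from near $z$ to near $z'$ in steps of length between $1$ and $2$, and replace each point by a nearest point of the limit set.)

(iii) By compactness, $A\ge\eta>0$ on $\omega(\Psi_\star)$. So $A(S_y\Psi_\star)\ge\eta/2$ for large $y$, and \eqref{e:ode} shows that $T\le2/\eta$ on $\hat\omega(\Psi_\star)$. If $(\Psi,T)$ in this set has delay $\tau$, then for $y>0$ the point $\hat S_{-y}(\Psi,T)$ has delay $\tau/F_\Psi(-y)\ge\tau e^{\eta y}$. This must stay bounded, so $\tau=0$.
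\end{proof}

\subsection{Shadowing.}
A \emph{pseudo-orbit} is a right-continuous path $(h_u)_{u\ge0}$ that follows the flow except for jumps at times $u_1<u_2<\cdots$, where $u_{i+1}-u_i\ge1$ and the sizes of the jumps tend to $0$.

If $K$ is chain transitive and $D\subset K$ is countable and nonempty, there is a pseudo-orbit in $K$ that visits each point of $D$ at arbitrarily large times. Indeed, list $D$ so that each point occurs infinitely often, and join the $n$th term to the next by a chain with $\delta=1/n$.

\begin{proposition}\label{p:shadow}
For every pseudo-orbit $(h_u)$ in $\M$ there is $\Psi_\star\in\M$ such that $d(S_u\Psi_\star,h_u)\to0$ as $u\to\infty$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:conj} we may identify $(\M,S)$ with the shift on
\begin{equation}\label{e:G}
\mathcal G=\{g\colon\R\to[0,1]\text{ Lipschitz}:\ |g'|\le2g(1-g)\text{ a.e.}\},
\end{equation}
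with locally uniform convergence. Put $u_0=0$, and choose $g_i\in\mathcal G$ with $h_u=g_i(u+\cdot)$ for $u_i\le u<u_{i+1}$. For every $R$,
\begin{equation}\label{e:close}
\sup_{|u-u_i|\le R}|g_i(u)-g_{i-1}(u)|\to0\qquad\text{as }i\to\infty.
\end{equation}
Let $\bar g=g_0$ on $(-\infty,u_1]$. For $i\ge1$ let
\[
\bar g=(1-(u-u_i))g_{i-1}+(u-u_i)g_i\ \text{ on }[u_i,u_i+1],\qquad \bar g=g_i\ \text{ on }[u_i+1,u_{i+1}].
\]
The jump times are $1$-separated, so \eqref{e:close} gives $\bar g(u+\cdot)-h_u\to0$ locally uniformly. Since $s\mapsto2s(1-s)$ is concave,
\[
|\bar g'|\le2\bar g(1-\bar g)+\delta,
\]
where $\delta=|g_i-g_{i-1}|$ on $[u_i,u_i+1)$ and $\delta=0$ elsewhere. We have $\delta(u)\to0$. After changing an initial part of the pseudo-orbit to a true orbit, we may assume that $\delta\le\frac14$.

Let $\eps(u)=4\sup_v\delta(v)e^{-|u-v|/2}$. Then $4\delta\le\eps\le1$ and $|\eps'|\le\eps/2$, and $\eps(u)\to0$ as $u\to\infty$. The function $g=(1-\eps)\bar g+\eps/2$ satisfies
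\[
|g'|\le(1-\eps)\,2\bar g(1-\bar g)+\delta+\frac{|\eps'|}2\le(1-\eps)\,2\bar g(1-\bar g)+\frac\eps2\le2g(1-g),
\]
the last step again by concavity. So $g\in\mathcal G$. Since $g-\bar g\to0$ at $+\infty$, the corresponding mechanism is the required $\Psi_\star$.
\end{proof}

\section{Scaling limits of Galton-Watson processes and their extinction times.}

Let $G$ be the generating function of $\pi$.

\begin{proposition}\label{p:crit}
If $Y^{(k)}$ converges in finite-dimensional distributions to a CSBP, then $\pi$ is critical and the CSBP is critical or subcritical.
\end{proposition}

\begin{proof}
Let $m\in[0,\infty]$ be the mean of $\pi$. Put $f(s)=1-G(1-s)$ and $n=\lfloor c_k\rfloor$. Then
\[
\mathbf E e^{-Y^{(k)}_1(1)}=\big(1-f^{\circ n}(1-e^{-1/b_k})\big)^{\lfloor b_k\rfloor},
\]
and the limit must lie in $(0,1)$. If $m<1$, then $f(s)\le ms$ and the limit is $1$. If $m>1$, then $f(s)\ge\kappa s$ on some interval $[0,s_0]$, with $\kappa>1$. Hence $f^{\circ n}(s)\ge\min(\kappa^ns,s_0)$, and the limit is $0$. So $m=1$. By Fatou's lemma the limit process started from $x$ has mean at most $x$.
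\end{proof}

From now on $\pi$ is critical. As in \cite{ILP18}, put
\[
\mu_\pi=\sum_{j\ge2}(j-1)\pi(j)\,\delta_j.
\]
Let $\Psi_\pi$ and $U_\pi$ be the mechanism and profile of the triple $(0,0,\mu_\pi)$. Conversely, let $\mu\ne0$ be a measure on $\{2,3,\dots\}$ with $\sum_j\mu(j)j/(j-1)\le1$. Then $\mu=\mu_\pi$ for exactly one critical law: take $\pi(j)=\mu(j)/(j-1)$ for $j\ge2$ and $\pi(0)=\sum_j\mu(j)$, and put the remaining mass at $1$. Define
\begin{equation}\label{e:Psik}
\Psi_k(q)=b_kc_k\Psi_\pi(q/b_k),\qquad T_k=\int_1^{b_k}\frac{dq}{\Psi_k(q)}.
\end{equation}

We use two known convergence criteria.

\begin{theorem}[{\cite[Sections~6 and~9, Appendix~A]{ILP18}}]\label{t:ILP}
For $\Psi\in\B$, we have $Y^{(k)}\to\Psi$ if and only if $\Psi_k\to\Psi$ pointwise. Likewise, (sub)critical CSBPs converge in finite-dimensional distributions to the CSBP with mechanism $\Psi$ if and only if their mechanisms converge pointwise to $\Psi$.
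\end{theorem}

Let $H_n$ be the generation of the $n$th individual, in depth-first order, of a sequence of independent Galton-Watson trees with offspring law $\pi$.

\begin{theorem}[Duquesne and Le Gall {\cite[Section~0.4 and Theorem~2.3.1]{DLG02}}]\label{t:DLG}
Suppose that $Y^{(k)}\to\Psi$ and $\Gamma(\Psi)<\infty$. Then $(c_k^{-1}H_{\lfloor b_kc_kt\rfloor})_{t\ge0}$ converges in law in the Skorokhod space to the continuous $\Psi$-height process if and only if
\begin{equation}\label{e:DLG}
\liminf_{k\to\infty}\PP(\zeta_k\le\delta c_k)>0\qquad\text{for every }\delta>0.
\end{equation}
\end{theorem}

See \cite[Section~1]{DR26} for the formulation with general normalizing sequences. When the hypotheses of Theorem~\ref{t:DLG} and \eqref{e:DLG} hold, we say that \emph{the forests converge to the $\Psi$-L\'evy forest}. The contour processes then converge as well \cite[Section~2.4]{DLG02}.

\begin{proposition}\label{p:delay}
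Suppose that $\Psi_k\to\Psi\in\B$. Then $\zeta_k/c_k$ converges in law on $[0,\infty]$ if and only if $T_k$ converges to some $T\in[0,\infty]$. In that case $T\ge\Gamma(\Psi)$ and the limit is $\zeta+\tau$, where $\tau$ is the delay of $(\Psi,T)$. The forests converge to the $\Psi$-L\'evy forest if and only if $T_k\to\Gamma(\Psi)<\infty$.
\end{proposition}

\begin{proof}
Let $\rho_n=\PP(X_n(1)>0)$ and $\hat\Psi(s)=G(1-s)-1+s$. Then $\rho_n\to0$ and $\rho_{n+1}=\rho_n-\hat\Psi(\rho_n)$. With $\sigma=-\log(1-s)$,
\begin{align*}
\hat\Psi'(s)&=\sum_{j\ge2}j(j-1)\pi(j)\int_0^\sigma e^{-v(j-1)}\,dv,\\
\Psi_\pi'(s)&=\sum_{j\ge2}j(j-1)\pi(j)\int_0^se^{-vj}\,dv.
\end{align*}
Termwise comparison gives $1\le\hat\Psi'(s)/\Psi_\pi'(s)\le e^s\sigma/s$. So $\hat\Psi(s)\sim\Psi_\pi(s)=o(s)$ as $s\to0$, and $\rho_{n+1}/\rho_n\to1$. Since $\Psi_\pi$ increases and $\Psi_\pi(s)/s^2$ decreases, $\int_{\rho_{n+1}}^{\rho_n}ds/\Psi_\pi(s)\to1$. Summing, and putting $v_k(t)=b_k\rho_{\lfloor c_kt\rfloor}$, we get
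\begin{equation}\label{e:vk}
\int_{v_k(t)}^{b_k}\frac{dq}{\Psi_k(q)}\to t\qquad\text{for every }t>0.
\end{equation}

Suppose that $T_k\to T$. Fatou's lemma gives $T\ge\Gamma(\Psi)$. The decreasing functions $v\mapsto\int_v^{b_k}dq/\Psi_k$ converge pointwise to $\tau+\int_v^\infty dq/\Psi$. If $\tau<\infty$, this limit decreases continuously and strictly from $\infty$ to $\tau$. By \eqref{e:vk}, $v_k(t)\to\infty$ for $0<t\le\tau$, and $v_k(t)\to v(t-\tau)$ for $t>\tau$. Here $v$ is defined by $\int_{v(t)}^\infty dq/\Psi=t$. Now
\[
\PP(\zeta_k\le c_kt)=(1-v_k(t)/b_k)^{\lfloor b_k\rfloor},
\]
and $\PP(\zeta\le t)=e^{-v(t)}$ when $\Gamma(\Psi)<\infty$ \cite{Gre74}. Hence $\zeta_k/c_k\to\zeta+\tau$.

Different values of $T\in[\Gamma(\Psi),\infty]$ give different limit laws, and \eqref{e:DLG} holds along such a sequence exactly when $\tau=0$. The remaining assertions follow by passing to subsequences along which $T_k$ converges.
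\end{proof}

\begin{proposition}\label{p:dict}
For every critical law, $\omega(\pi)=\omega(\Psi_\pi)$ and $\hat\omega(\pi)=\hat\omega(\Psi_\pi)$. The set of scaling limits in $\M$ of the CSBP with critical mechanism $\Psi_\star\in\B$ is $\omega(\Psi_\star)$. For every such $\Psi_\star$ there is a critical law $\pi$ with $\hat\omega(\pi)=\hat\omega(\Psi_\star)$.
\end{proposition}

\begin{proof}
Put $F=F_{\Psi_\pi}$ and $y_k=\log b_k$. Then
\[
\Psi_k=\frac{c_k}{F(y_k)}S_{y_k}\Psi_\pi,\qquad T_k=\frac1{c_k}\int_0^{y_k}F.
\]
A limit in $\M$ requires $c_k\sim F(y_k)$, and this choice does tend to infinity. So the first assertion follows from Theorem~\ref{t:ILP} and Proposition~\ref{p:delay}. The rescaled CSBP has mechanism $b_kc_k\Psi_\star(q/b_k)$, so the second follows in the same way.

For the third, let $U$ be the profile of $\Psi_\star$. Let $\tilde U$ be the polygonal function through the origin and the points $(j,U(j))$, $j\ge2$. It is concave, and $\tilde U/U\to1$ at infinity. Its triple is $(0,0,\mu)$, where $\mu$ is a finite measure on $\{2,3,\dots\}$. A small multiple of $\mu$ is of the form $\mu_\pi$, and Lemma~\ref{l:omega}(i) applies.
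\end{proof}

\part{Classification of limit sets.}\label{p:two}

\section{The classification theorems and their consequences.}

\begin{proof}[Proof of Theorem~\ref{t:pop}]
By Proposition~\ref{p:dict}, we must show that the sets $\omega(\Psi_\star)$ with $\Psi_\star$ critical are exactly the chain transitive sets. They are chain transitive by Lemma~\ref{l:omega}(ii) and projection.

Conversely, let $K$ be chain transitive. Take a pseudo-orbit in $K$ that visits each point of a countable dense subset at arbitrarily large times. Proposition~\ref{p:shadow} gives $\Psi_\star$ with $\omega(\Psi_\star)=K$. If $K\ne\{\ell\}$, then $\Psi_\star$ is necessarily critical.

If $K=\{\ell\}$, take instead the mechanism with $r(x)=x/\log(e+x)$. Its orbit converges to $\ell$ by Lemma~\ref{l:r}. It is critical because, by \eqref{e:Ur},
\begin{equation}\label{e:logV}
\frac{d}{dx}\log\frac{x}{U(x)}=\frac{r(x)}{x(x+r(x))},
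\end{equation}
which is not integrable at infinity.
\end{proof}

The main step in Theorem~\ref{t:gen} is the following result, whose proof occupies Section~\ref{s:arcs}.

\begin{proposition}\label{p:real}
If $\hat K\subset\hM$ is chain transitive and contains $\hat\ell$, then $\hat K=\hat\omega(\Psi_\star)$ for some critical $\Psi_\star$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
The conditions are necessary by Proposition~\ref{p:dict} and Lemma~\ref{l:omega}. If $\hat\ell\in\hat K$, they are sufficient by Propositions~\ref{p:real} and~\ref{p:dict}.

Suppose instead that all delays in $\hat K$ vanish. The projection $K$ of $\hat K$ is chain transitive and omits $\ell$. By Theorem~\ref{t:pop}, $K=\omega(\pi)$ for some $\pi$. By Lemma~\ref{l:omega}(iii),
\[
\hat\omega(\pi)=\{(\Psi,\Gamma(\Psi)):\Psi\in K\}=\hat K.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:forest}
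\begin{enumerate}
\item[(i)] If $\ell\notin\omega(\pi)$, then the forests converge to the $\Psi$-L\'evy forest along every sequence for which $Y^{(k)}\to\Psi\in\B$.
\item[(ii)] If $K\subset\M$ is chain transitive and $\ell\in K$, there is a law with $\omega(\pi)=K$ whose forests converge to a L\'evy forest along no sequence of scales. In particular this holds for $K=\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we may normalize so that $\Psi\in\M$. Every limit point $T$ of $T_k$ gives a point $(\Psi,T)\in\hat\omega(\pi)$, which has delay zero. Now apply Proposition~\ref{p:delay}.

For (ii), apply Theorem~\ref{t:gen} to $K\times\{\infty\}$. The set $\M$ is chain transitive because it is a limit set, by \cite{ILP18} or by Theorem~\ref{t:univ}.
\end{proof}

\begin{corollary}\label{c:flows}
A flow on a compact metric space is topologically conjugate to the scaling flow on some $\omega(\pi)$ if and only if it is chain transitive and its set of fixed points embeds in $[0,1]$. The law $\pi$ can then be chosen so that all its limits are limits of forests.
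\end{corollary}

\begin{proof}
By Theorem~\ref{t:conj} the fixed points of $S$ form an arc, so the conditions are necessary.

Conversely, Gutman, Jin and Tsukamoto \cite[Theorem~1.3]{GJT18} proved that a compact metric flow whose fixed point set embeds in $[0,1]$ embeds equivariantly in the shift on the $1$-Lipschitz functions $\R\to[0,1]$. By Theorem~\ref{t:conj}, the image of our flow is a chain transitive subset of $\M\setminus\{\ell\}$. Apply Theorem~\ref{t:pop} and Corollary~\ref{c:forest}(i).
\end{proof}

\begin{remark*}
Every minimal flow on a compact metric space therefore occurs. So does every interval $\{q^\gamma:\gamma_1\le\gamma\le\gamma_2\}$ of stable mechanisms with $1\le\gamma_1\le\gamma_2\le2$. On the other hand, the orbit closure of $(q+q^2)/2$ is compact, connected and invariant, but it is not a limit set. Indeed, fine chains in it cannot lead from $\ell$ back to $q^2$.
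\end{remark*}

\section{Limit sets containing the linear mechanism.}\label{s:arcs}

We cut a pseudo-orbit into excursions away from $\hat\ell$, and follow each one separately. We then join the excursions by waiting near $\ell$ for just long enough to build up the required value of $T$.

An \emph{arc} is a triple $(\Psi,T,L)$ with $\Psi\in\M$, $1\le T<\infty$ and $L\ge0$. Its \emph{path} is the right side of \eqref{e:hatS} for $0\le y\le L$. We do not require $T\ge\Gamma(\Psi)$. A sequence of arcs $(\Psi_n,T_n,L_n)$ with paths $\gamma_n$ is \emph{admissible} if
\[
\Psi_n\to\ell,\qquad S_{L_n}\Psi_n\to\ell,\qquad T_n\to\infty.
\]
Its \emph{limit set} consists of the limit points of all sequences $\gamma_n(y_n)$ with $0\le y_n\le L_n$. It is closed and contains $\hat\ell$. Proposition~\ref{p:real} follows from the next two lemmas.

\begin{lemma}\label{l:arcs}
Every chain transitive set $\hat K\subset\hM$ containing $\hat\ell$ is the limit set of an admissible sequence of arcs.
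\end{lemma}

\begin{proof}
If $\hat K=\{\hat\ell\}$, take the arcs $(\ell,n,0)$. Otherwise let $D$ be a countable dense subset of $\hat K\setminus\{\hat\ell\}$. Let $(h_u,\tilde T(u))$ be a pseudo-orbit in $\hat K$ that visits each point of $D\cup\{\hat\ell\}$ at arbitrarily large times. Let $\Psi_\star$ shadow $(h_u)$ as in Proposition~\ref{p:shadow}. Put
\[
a(u)=A(S_u\Psi_\star),\qquad\tilde a(u)=A(h_u),\qquad\vartheta(u)=1/\tilde T(u)\in[0,1].
\]

1. Fix $z=(\Psi_z,T_z)\in D$ and $0<\eta<A(\Psi_z)/4$. Let $\delta\le\eta/4$ be so small that
\begin{equation}\label{e:delta}
\frac{2\delta}{3\eta^2}+\frac{8\delta}{\eta^2(1-e^{-3\eta})}\le\eta.
\end{equation}
After some time, $d(S_u\Psi_\star,h_u)$, $|a-\tilde a|$ and the jumps of $\vartheta$ are all at most $\delta$. Choose three later times at which the pseudo-orbit visits $\hat\ell$, $z$ and $\hat\ell$, in that order. Since $a$ is continuous, the visit to $z$ lies in an interval $[u_-,u_+]$ between the other two visits on which
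\[
a\ge3\eta,\qquad a(u_\pm)=3\eta.
\]
We claim that some solution $T\ge1$ of $T'=1-aT$ satisfies
\begin{equation}\label{e:claim}
|1/T-\vartheta|\le2\eta\qquad\text{on }[u_-,u_+].
\end{equation}

2. If $\vartheta<\eta$ throughout the interval, put $s=u_+$ and $T(s)=1/\eta$. Otherwise let $s$ be the first time in the interval at which $\vartheta\ge\eta$, and put $T(s)=\tilde T(s)$.

If $s>u_-$, then $\vartheta<\eta$ on $[u_-,s)$ and $T(s)\ge1/(2\eta)$. Now $T'<0$ wherever $T\ge1/(2\eta)$. Solving backward from $s$ therefore gives $T\ge1/(2\eta)$ on $[u_-,s]$, and \eqref{e:claim} holds there.

3. In the second case of step 2 we must also treat $[s,u_+]$. There $1\le T\le1/\eta$, because $3\eta\le a\le1$. Put $E=T-\tilde T$, so that $E(s)=0$. As long as $|E|\le1/\eta$ we have $\tilde T\le2/\eta$. Between jumps,
\[
E'=-aE+(\tilde a-a)\tilde T,\qquad a\ge3\eta,\qquad|(\tilde a-a)\tilde T|\le2\delta/\eta.
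\]
At a jump, $\vartheta$ goes from at least $\eta/2$ to at least $\eta/4$, so $E$ changes by at most $8\delta/\eta^2$. The jump times are $1$-separated. By variation of constants, $|E|$ is thus bounded by the left side of \eqref{e:delta}. So $|E|\le\eta$ on all of $[s,u_+]$. Since $T,\tilde T\ge1$, this proves \eqref{e:claim}.

4. Consider the arc $(S_{u_-}\Psi_\star,T(u_-),u_+-u_-)$. By \eqref{e:ode} its path is $(S_u\Psi_\star,T(u))$, $u_-\le u\le u_+$. Let $z$ run through $D$, taking each value infinitely often, and let $\eta\to0$.

By \eqref{e:claim}, the limit set of the resulting arcs lies in $\hat K$ and contains $D$. At both ends of each arc $A=3\eta\to0$, so the mechanisms there tend to $\ell$. The only point of $\hat K$ above $\ell$ is $\hat\ell$, so $T_n\to\infty$. The sequence is therefore admissible, and its limit set is $\hat K$.
\end{proof}

\begin{lemma}\label{l:join}
The limit set of an admissible sequence of arcs equals $\hat\omega(\Psi_\star)$ for some critical $\Psi_\star$.
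\end{lemma}

\begin{proof}
1. \emph{Construction.} Let $r_n$ and $U_n$ belong to $\Psi_n$. By Lemma~\ref{l:r}, both $r_n$ and $e^{-L_n}r_n(e^{L_n}\cdot)$ tend to $0$ pointwise. After dropping finitely many arcs, we can choose $R_n\to\infty$ so slowly that
\[
2\le R_n\le T_n,\qquad r_n(R_n)\le R_n^{-2},\qquad r_n(R_ne^{L_n})\le R_n^{-2}e^{L_n}.
\]
Put $R_0=2$ and $\eps_n=\max(T_n^{-1/2},2/R_{n-1})\le1$. Then $\eps_n\to0$ and $\eps_nT_n\to\infty$.

We define $r\in\mathcal R$ inductively, starting with $x_0=1$ and $r=0$ on $(0,1)$. Suppose $r$ is defined on $(0,x_{n-1})$ and $r(x_{n-1}-)\le\eps_nx_{n-1}$. For a number $p_n>x_{n-1}$ to be fixed below, put $B_n=p_ne^{T_n}$, $x_n=B_nR_ne^{L_n}$ and
\[
r(x)=\begin{cases}
\eps_nx,&x_{n-1}\le x<p_n,\\
\eps_np_n,&p_n\le x<B_n/R_n,\\
\eps_np_n+B_nr_n(x/B_n),&B_n/R_n\le x<x_n.
\end{cases}
\]
Then $r$ is nondecreasing, and $r(x_n-)\le2B_ne^{L_n}\le\eps_{n+1}x_n$. So the induction continues.

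Let $U$ be given by \eqref{e:Ur} with $U(1)=1$, and let $\Psi_\star$ be the mechanism with this profile. Put $F=F_{\Psi_\star}$ and $V(y)=e^y/U(e^y)$. Then $F\le3V$ by Lemma~\ref{l:prof}(i). For $y\ge0$, the value $V(y)$ depends only on the restriction of $r$ to $(0,e^y)$.

By \eqref{e:logV}, $V'/V=\eps_n/(1+\eps_n)\ge\eps_n/2$ on $[\log x_{n-1},\log p_n]$. We may therefore fix $p_n$ so large that
\[
V(\log p_n)\ge n+\int_0^{\log x_{n-1}}V.
\]
Then $V\to\infty$, so $\Psi_\star$ is critical. Moreover
\begin{equation}\label{e:forget}
\int_0^{\log p_n}V\le(1+2/\eps_n)V(\log p_n)=o(T_n)\,V(\log p_n).
\end{equation}

2. \emph{The waiting periods.} Put $\beta_n=\log B_n$ and $I_n=[\beta_{n-1}+L_{n-1},\beta_n]$. The ratio $r(x)/x$ is at most
\[
\begin{cases}
e^{-T_{n-1}}+R_{n-1}^{-2}&\text{on }[B_{n-1}e^{L_{n-1}},x_{n-1}),\\
\eps_n&\text{on }[x_{n-1},B_n/R_n),\\
\eps_n+1/R_n&\text{on }[B_n/R_n,B_nR_n).
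\end{cases}
\]
Hence, for each fixed $x\ge1$, $e^{-y}r(e^yx)\to0$ uniformly for $y\in I_n$. By monotonicity this holds for $x<1$ too. So $S_y\Psi_\star\to\ell$ uniformly on $I_n$.

All limit points of the path $z(y)$ in \eqref{e:z} lie in $\hM$, so $z(y)\to\hat\ell$ uniformly on $I_n$. Also $F(y)/V(y)$ is the value at $1$ of the profile of $S_y\Psi_\star$. Therefore $F/V\to1$ uniformly on $I_n$.

The interval $[\log p_n,\beta_n]\subset I_n$ has length $T_n$. By \eqref{e:logV}, $\log V$ increases on it by at most
\[
\int_{p_n}^{B_n}\frac{r(x)}{x^2}\,dx\le\eps_n+\frac1{R_n}\to0.
\]
Combining this with \eqref{e:forget} and $F\le3V$, we obtain
\begin{equation}\label{e:tuned}
\int_0^{\beta_n}F=(1+o(1))\,T_nF(\beta_n).
\end{equation}

3. \emph{The arcs.} On $[1/R_n,R_ne^{L_n})$ we have $r(B_nx)/B_n-r_n(x)=\eps_ne^{-T_n}$. By \eqref{e:Ur}, on that interval
\[
\Big|\log\frac{U(B_nx)/U(B_n)}{U_n(x)/U_n(1)}\Big|\le e^{-T_n}\int_{1/R_n}^\infty\frac{dv}{v^2}=R_ne^{-T_n}\to0.
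\]
By Lemma~\ref{l:prof}(ii), there are constants $C_n$ such that, for each fixed $M$,
\[
\Psi_\star(q/B_n)=(1+o(1))\,C_n\Psi_n(q)\qquad\text{uniformly for }e^{-L_n}/M\le q\le M.
\]
Consequently, uniformly for $0\le y\le L_n$,
\[
d(S_{\beta_n+y}\Psi_\star,S_y\Psi_n)\to0,\qquad F(\beta_n+y)=(1+o(1))F(\beta_n)F_{\Psi_n}(y).
\]
With \eqref{e:tuned}, this shows that the second coordinate of $z(\beta_n+y)$ is
\[
(1+o(1))\,\frac{T_n+\int_0^yF_{\Psi_n}}{F_{\Psi_n}(y)}.
\]
So the distance from $z(\beta_n+y)$ to $\gamma_n(y)$ tends to $0$, uniformly for $y\in[0,L_n]$. The intervals $I_n$ and $[\beta_n,\beta_n+L_n]$ cover a half-line, and the lemma follows.
\end{proof}

\part{Universality for genealogies.}\label{p:three}

\section{Universal Galton-Watson forests.}\label{s:univ}

Let $\hB=\{(\Psi,T):\Psi\in\B,\ \Gamma(\Psi)\le T\le\infty\}$. Let $\Phi$ be the mechanism with triple $(0,0,v^{-3/2}\mathbf 1_{(0,1]}(v)\,dv)$. By Lemma~\ref{l:prof}(i), $\Gamma(\Phi)<\infty$. Call a mechanism \emph{simple} if its triple is $(0,0,\mu)$ with
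\begin{equation}\label{e:simple}
\mu=\nu+\beta v^{-3/2}\mathbf 1_{(0,1]}(v)\,dv,
\end{equation}
where $\beta>0$ and $\nu$ is finitely supported.

\begin{lemma}\label{l:dense}
The pairs $(\Psi,\Gamma(\Psi))$ with $\Psi$ simple are dense in $\hB$.
\end{lemma}

\begin{proof}
Let $(\Psi,T)\in\hB$. Add a small multiple of $q^2$ to $\Psi$, and replace $T$ by a large number if it is infinite. We may thus assume that $\Gamma(\Psi)<T<\infty$.

Let $U_n$ be the polygonal function through the origin and the points $(j/n,U(j/n))$, $1\le j\le n^2$, continued as a constant. It is the profile of a mechanism $\Psi_n$ with triple $(0,0,\nu_n)$, where $\nu_n$ is finitely supported. We have $\Psi_n\to\Psi$ and $\Gamma(\Psi_n)=\infty$.

The function $\beta\mapsto\Gamma(\Psi_n+\beta\Phi)$ decreases continuously from $\infty$ to $0$, so it equals $T$ at some $\beta_n$. For fixed $\beta>0$, dominated convergence gives
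\[
\Gamma(\Psi_n+\beta\Phi)\to\Gamma(\Psi+\beta\Phi)<T.
\]
Hence $\beta_n\to0$, and $\Psi_n+\beta_n\Phi\to\Psi$.
\end{proof}

The set of limit points of a sequence is closed. By Lemma~\ref{l:dense} and Proposition~\ref{p:delay}, $\pi$ is therefore forest-universal if and only if every element of $\hB$ is a limit point of the sequence $(\Psi_k,T_k)$ in \eqref{e:Psik}.

For $\phi\ge0$, let $\Pi_\phi$ be the set of critical laws $\pi\ne\delta_1$ with $\sum_j\phi(j)\pi(j)<\infty$. Give it the metric
\[
\sum_{j\ge2}(j+\phi(j))\,|\pi(j)-\pi'(j)|.
\]
Adding the point $\delta_1$ makes this space complete, so it is a Baire space. For $\phi=0$ its topology is the weak topology, by Scheff\'e's lemma. Finitely supported laws with $\pi(1)>0$ are dense in $\Pi_\phi$. Write $\lambda_k=b_k/c_k$.

\begin{lemma}\label{l:perturb}
Suppose that $c_k\to\infty$, $\lambda_k\to\infty$ and
\begin{equation}\label{e:phi}
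\lambda_k\sup_{j\ge\sqrt{b_k}}\phi(j)/j^2\to0.
\end{equation}
Let $\pi_0\in\Pi_\phi$ be finitely supported with $\pi_0(1)>0$, and let $\Psi$ be simple. Then there are laws $\pi_k\to\pi_0$ in $\Pi_\phi$ for which the quantities \eqref{e:Psik}, formed with $\pi=\pi_k$, satisfy $\Psi_k\to\Psi$. If $\log b_k=o(c_k)$, we can also arrange that $T_k\to\Gamma(\Psi)$.
\end{lemma}

\begin{proof}
1. If $\log b_k=o(c_k)$, put $m_k=\min\{\lambda_k^{1/4},(c_k\log\lambda_k)^{1/2}\}$. Otherwise put $m_k=\min\{\lambda_k^{1/4},c_k^{1/2}\}$. In both cases $m_k\to\infty$, $m_k=o(c_k)$, and $b_k/m_k^2\ge\sqrt{b_k}$ for large $k$. In the first case also $\log\lambda_k=o(m_k)$.

Let $\mu$ be as in \eqref{e:simple}, and let $\mu_k$ be its restriction to $[m_k^{-2},\infty)$. Let $\Delta_k$ be the image of $\mu_k/c_k$ under $v\mapsto\lceil b_kv\rceil$. It is carried by the integers $j\ge\sqrt{b_k}$, and
\[
\sum_j\Delta_k(j)=O(m_k/c_k)\to0,\qquad\sum_jj\,\Delta_k(j)=O(\lambda_k).
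\]
Since $\pi_0(1)>0$, for large $k$ there is a critical law $\pi_k$ with $\mu_{\pi_k}=\mu_{\pi_0}+\Delta_k$. We have $\pi_k(j)-\pi_0(j)=\Delta_k(j)/(j-1)$ for $j\ge2$. The two estimates above and \eqref{e:phi} therefore give $\pi_k\to\pi_0$ in $\Pi_\phi$.

The profile of $\Psi_k$ is
\[
U_k(x)=\lambda_k^{-1}U_{\pi_0}(b_kx)+\int\Big(x\wedge\frac{\lceil b_kv\rceil}{b_k}\Big)\,\mu_k(dv).
\]
Here $U_{\pi_0}$ is bounded, and $\lceil b_kv\rceil/(b_kv)\to1$ uniformly on the support of $\mu_k$. So $U_k$ converges to the profile of $\Psi$, and $\Psi_k\to\Psi$.

2. Suppose that $\log b_k=o(c_k)$. For $q\ge4$ and large $k$,
\[
qU_k(1/q)\ge\mu_k([1/q,1])\ge\beta\min(\sqrt q,m_k).
\]
For $q\le b_k$ we also have $U_k(1/q)\ge\lambda_k^{-1}U_{\pi_0}(1)$. By Lemma~\ref{l:prof}(i), there is a constant $C$ such that
\[
\frac1{\Psi_k(q)}\le C\min\Big\{\frac1{q\min(\sqrt q,m_k)},\ \frac{\lambda_k}{q^2}\Big\},\qquad4\le q\le b_k.
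\]
Dominated convergence gives $\int_1^{m_k^2}dq/\Psi_k\to\Gamma(\Psi)$. The rest of $T_k$ is at most
\[
C\int_{m_k^2}^{\lambda_km_k}\frac{dq}{m_kq}+C\int_{\lambda_km_k}^\infty\frac{\lambda_k\,dq}{q^2}\le C\,\frac{\log\lambda_k+1}{m_k}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
1. \emph{Necessity.} The variance of a critical law $\pi$ equals $U_\pi(\infty)$. If it is finite, then $\omega(\pi)=\{q^2\}$ by Lemma~\ref{l:omega}(i). So a universal law has infinite variance.

For such a law, $\Psi_k(1)\ge U_\pi(b_k)/(3\lambda_k)$ and $U_\pi(b_k)\to\infty$. Hence $\lambda_k\to\infty$ along any subsequence on which $\Psi_k$ converges.

If the forests also converge along this subsequence, then \eqref{e:DLG} shows that $b_k\rho_{\lfloor c_kt\rfloor}$ is bounded along it for every $t>0$. Following first children gives $\rho_n\ge(1-\pi(0))^n$. Therefore, along the subsequence,
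\[
\limsup\frac{\log b_k}{c_k}\le t\,|\log(1-\pi(0))|\qquad\text{for every }t>0.
\]
So $\log b_k=o(c_k)$ along it.

2. \emph{Sufficiency.} Suppose that along some subsequence $\lambda_k\to\infty$, $\log b_k=o(c_k)$, and \eqref{e:phi} holds. Let $O$ range over those members of a countable base of $\B\times[0,\infty]$ that meet $\hB$. Put
\[
W(O,N)=\{\pi\in\Pi_\phi:(\Psi_k,T_k)\in O\text{ for some }k\ge N\}.
\]
For fixed $k$ the map $\pi\mapsto(\Psi_k,T_k)$ is continuous, so $W(O,N)$ is open. By Lemmas~\ref{l:dense} and~\ref{l:perturb} it is dense. The intersection of all the sets $W(O,N)$ is exactly the set of forest-universal laws in $\Pi_\phi$. By Baire's theorem it is a dense $G_\delta$.

Taking $\phi=0$ proves (ii). The same argument with the coordinate $T_k$ omitted proves (i).

For (iii), take $b_k=k$. Let $\lambda_k\to\infty$ so slowly that $\lambda_k\le\sqrt k$ and \eqref{e:phi} holds. Then $c_k=k/\lambda_k\ge\sqrt k$, and the argument above applies.
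\end{proof}

\appendix
\section{Lipschitz coordinates for L\'evy triples.}\label{s:app}

Let $\mathcal W$ consist of the $1$-Lipschitz functions $w\colon\R\to\R$ and the two constants $\pm\infty$. With pointwise convergence in $[-\infty,\infty]$ it is a compact metrizable space. The substitution $g=1/(1+e^{-2w})$ gives $g'=2g(1-g)w'$. It identifies $\mathcal W$ with the space $\mathcal G$ of \eqref{e:G}. Indeed, by Gronwall's inequality an element of $\mathcal G$ that takes the value $0$ or $1$ is constant.

\begin{theorem}\label{t:conj}
There is a homeomorphism $\M\to\mathcal W$ that carries $S_y$ to the shift $w\mapsto w(\cdot+y)$. It sends $\ell$ to $-\infty$. In the coordinate $g$ it sends $q^{1+\gamma}$ to the constant $\gamma$, for $0\le\gamma\le1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:r} we may work on $\mathcal R$. For $r\in\mathcal R$ and $u\in\R$, define
\[
\xi(u)=\inf\{x>0:xr(x)\ge e^{2u}\},\qquad w(u)=u-\log\xi(u).
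\]
The functions $r\equiv0$ and $r\equiv\infty$ give $w\equiv-\infty$ and $w\equiv+\infty$. For any other $r$, the product $xr(x)$ tends to $0$ at $0$ and to $\infty$ at $\infty$, so $0<\xi(u)<\infty$.

For $\theta\ge1$ we have $\theta xr(\theta x)\ge\theta\,xr(x)$. It follows that
\[
\xi(u)\le\xi(u')\le e^{2(u'-u)}\xi(u)\qquad\text{for }u<u'.
\]
Hence $w\in\mathcal W$.

The same inequality shows that $xr(x)>e^{2u}$ for $x>\xi(u)$, while $xr(x)<e^{2u}$ for $x<\xi(u)$. Applying this at continuity points of $r$, we see that $r_n\to r$ implies $\xi_n(u)\to\xi(u)$. So $r\mapsto w$ is continuous. It is injective because, by right-continuity, $\xi$ determines all the superlevel sets of $xr(x)$.

To prove surjectivity, let $w$ be finite and $1$-Lipschitz. The functions $P(u)=e^{u-w(u)}$ and $Q(u)=e^{u+w(u)}$ are nondecreasing, and $PQ=e^{2u}$. Let $r$ be the right-continuous version of
\[
x\mapsto\sup\{Q(u):P(u)\le x\},\qquad\sup\emptyset=0.
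\]
Then $r(x)\ge Q(u)$ for $x>P(u)$, and $r(x)\le Q(u)$ for $x<P(u)$. So $\xi=P$, and $r$ is mapped to $w$. A continuous bijection between compact metric spaces is a homeomorphism.

Replacing $r$ by $e^{-y}r(e^y\,\cdot)$ replaces $\xi(u)$ by $e^{-y}\xi(u+y)$, and hence $w(u)$ by $w(u+y)$. Finally, the profile of $q^{1+\gamma}$ is a multiple of $x^{1-\gamma}$. So $r(x)=\gamma x/(1-\gamma)$ and $e^{2w}=\gamma/(1-\gamma)$, that is, $g\equiv\gamma$.
\end{proof}

\end{document}
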